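# Curve graph translation lengths and fixed homology: an elementary proof of sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L(k,g)$ be the least asymptotic translation length, on the curve graph, of a pseudo-Anosov map in genus $g$ that acts trivially on a $k$-dimensional subspace of homology. We prove from textbook facts about surfaces that $L(k,g)$ is comparable to $(k+1)/g^2$. This gives an elementary proof of the main theorem of Baik, Kim and Wu, strengthens both of its bounds, and confirms their conjecture. Both bounds reduce to the Frobenius coin problem.

## 1. Introduction

Let $S=S_g$ be a closed oriented surface of genus $g\ge2$, and let $d_{\mathcal C}$ be the metric on its curve graph. For a mapping class $f$, put

$$\ell(f)=\lim_{t\to\infty}\frac{d_{\mathcal C}(\alpha,f^t\alpha)}{t},\qquad m(f)=\dim\ker\big(f_*-1\text{ on }H_1(S;\mathbb R)\big).$$

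The first quantity does not depend on the curve $\alpha$, and $t\,\ell(f)=\ell(f^t)\le d_{\mathcal C}(\alpha,f^t\alpha)$ for $t\ge1$. For $0\le k\le 2g$ let

$$L(k,g)=\inf\{\ell(f): f\text{ pseudo-Anosov on }S_g,\ m(f)\ge k\}.$$

### Previous results

Gadre and Tsai [GT] proved $L(0,g)\asymp1/g^2$, and Baik and Shin [BS] proved $L(2g,g)\asymp1/g$. The main theorem of Baik, Kim and Wu [BKW, Theorem 1.1] gives absolute constants $C,C'>0$ such that

$$\frac{C}{g(2g-k+1)}\le L(k,g)\le C'\,\frac{k+1}{g\log g}\qquad(g\ge2,\ 0\le k\le 2g).\tag{1}$$

They conjectured that the true order is $k/g^2$, which must be read as $(k+1)/g^2$ to include $k=0$. To my knowledge, (1) is the best general estimate in the literature, and theirs is its only proof.

That proof is a short deduction from several substantial results.

* For the lower bound, a trace identity gives a power of $f$ with negative Lefschetz number. One then applies a lemma of Tsai [Ts] and the estimates of [GT]. These rest on Bestvina–Handel train tracks, their diagonal extensions, and the Masur–Minsky nesting lemma [MM]. The cases $k\le2$ use the theorem of [GT] itself.
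* The upper bound combines the Agol–Leininger–Margalit theorem on least stretch factors [ALM] with the Gadre–Hironaka–Kent–Leininger theorem on the Lipschitz constant of the systole map [GHKL].

### What is new

**Theorem.** *There are absolute constants $C,C'>0$ such that, for all $g\ge2$ and $0\le k\le2g$,*

$$C\,\frac{k+1}{g^2}\le L(k,g)\le C'\,\frac{k+1}{g^2}.$$

This implies (1), because $(k+1)(2g-k+1)\ge g$ and $\log g\le g$.

The proof uses none of the results listed above. It involves no train tracks, fixed point theory, Teichmüller geometry or stretch factor estimates. The ideas are as follows.

* **Lower bound.** Fixed homology of dimension $k$ forces a rectangle of a Markov partition to have $k$ different return times of size $O(g)$. With that many coins, every amount beyond $O(g^2/k)$ can be paid. So $f$ mixes the rectangles in time $O(g^2/k)$.
* **Upper bound.** We build a map that returns to a subsurface only after $u$ or $v$ steps. The amount $uv-u-v$ cannot be paid with these two coins, so that iterate moves a curve off itself.

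### Background and credit

Curves and arcs are simple and essential, and curves are non-peripheral. We write $\iota$ for geometric intersection number. Homology has real coefficients. Apart from basic topology and Bertrand's postulate, we use only the following standard facts.

**(F1)** A pseudo-Anosov class on $S$ has a representative that is affine in a singular flat metric, stretching horizontally by some $\lambda>1$ and contracting vertically by $\lambda$. The cone angles are $p\pi$ with $p\ge3$ and $\sum(p-2)=4g-4$. No horizontal or vertical leaf is closed or joins singularities, every separatrix is dense, and the map is topologically mixing [FLP, Exposés 9–10].

**(F2)** In this metric every curve has a geodesic representative made of *saddle connections*: straight segments between singularities with no singularity inside. If the representatives of $\alpha$ and $\beta$ cross transversally at a regular point, then $\iota(\alpha,\beta)>0$ (see [DLR, §2]). Indeed, lifts through that point to the CAT(0) universal cover cross once and then diverge.

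**(F3)** A mapping class with no periodic curve is pseudo-Anosov. If $c,c'$ fill a surface, then the product of Dehn twists $T_cT_{c'}^{-1}$ is pseudo-Anosov [FM, Chapters 13–14]. A pseudo-Anosov class acts on the space $\mathcal{PMF}$ of projective measured foliations with north–south dynamics, and its two fixed points have positive intersection with every curve [Iv, Chapter 3].

Several ideas have precedents. The rectangles of §2.1 are a version of the construction in [FLP]. That mixing time controls translation length is known in the train track setting [MM, GT, GHKL]; Lemma 1 replaces that theory by a direct argument. Frobenius numbers are a classical tool for primitive matrices, and Strenner [St] used them for translation lengths in the arc complex. Composing a rotation with a locally supported map is Penner's idea [Pe].

## 2. The lower bound

Fix a pseudo-Anosov homeomorphism $f$ as in (F1).

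### 2.1. Rectangles

Let $P=\sum p$ be the number of horizontal separatrices, which is also the number of vertical ones. Then $6\le P\le12(g-1)$.

Let $V_0$ be the union of the initial segments of length $1$ of all vertical separatrices. Follow each horizontal separatrix from its singularity until it next meets $V_0$, and call the union $H$. Prolong each segment of $V_0$ until it next meets $H$, and call the union $V$.

The segments of $f(H)$ end on $f(V_0)\subset V_0$, so $H\subset f(H)$. The segments of $f^{-1}(V)$ have length greater than $1$ and end on $f^{-1}(H)\subset H$, so $V\subset f^{-1}(V)$.

The vertices of the graph $H\cup V$ are the singularities and $2P$ T-junctions. The complementary regions are therefore flat, with $2P+4P$ corners in total, all right angles. Each region has a corner, since no leaf is closed. By Gauss–Bonnet the regions are open rectangles $R_1,\dots,R_n$, and

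$$9\le n=3P/2\le18(g-1).$$

Define a directed graph $\Gamma$ on $\{1,\dots,n\}$ by putting $i\to j$ if $f(R_i)$ meets $R_j$. Since $f$ is mixing, there are walks of every sufficiently large length from any vertex to any vertex.

A straight segment *crosses $R_i$ horizontally* if an open subsegment lies in $R_i$ and runs from one vertical side to the other. It may start or end at a corner. Vertical crossing is defined likewise.

The rectangle $f(R_i)$ misses $H$ and has its vertical sides in $V$. The segments of $V$ end on $H$, so they cut $f(R_i)$ into subrectangles, each spanning the full width of some $R_j$. The symmetric statement holds for $f^{-1}(R_j)$. Hence:

**(M)** *Let $i\to j$. If $s$ crosses $R_i$ horizontally, then $fs$ crosses $R_j$ horizontally. If $s$ crosses $R_j$ vertically, then $f^{-1}s$ crosses $R_i$ vertically.*

### 2.2. Mixing time bounds translation length

**Lemma 1.** *If $\Gamma$ has a walk of length exactly $E$ from every vertex to every vertex, then $\ell(f)\ge1/(2E)$.*

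*Proof.* A saddle connection $s$ starts at a corner of some rectangle and reaches one of the two far sides. So it crosses that rectangle horizontally or vertically.

Let $h(s)$ be the least integer $t$ such that $f^ts$ crosses some rectangle horizontally. It exists because the width of $f^ts$ tends to $0$ as $t\to-\infty$, and its height tends to $0$ as $t\to+\infty$. Clearly $h(fs)=h(s)-1$.

We claim that if $h(s')>h(s)+2E$, then $s$ and $s'$ cross transversally at a regular point. After applying a power of $f$, assume $h(s)=-E$. Then $f^{-E}s$ crosses some rectangle horizontally. The segment $f^Es'$ crosses none horizontally, so it crosses one vertically. By (M), $s$ crosses every rectangle horizontally and $s'$ crosses every rectangle vertically.

Since $n\ge3$, one of these horizontal crossings contains neither endpoint of $s$. It meets the vertical crossing of the same rectangle by $s'$, so $s$ and $s'$ share a regular point. They are distinct saddle connections, so they are transverse there. This proves the claim.

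Now let $\alpha=\alpha_0,\dots,\alpha_r=f^t\alpha$ be a path in the curve graph, with $t\ge1$. Choose a saddle connection $s_j$ in a geodesic representative of each $\alpha_j$, taking $s_r=f^ts_0$. By (F2) and the claim, $|h(s_j)-h(s_{j+1})|\le2E$. Thus $t=h(s_0)-h(s_r)\le2Er$. ∎

### 2.3. Fixed homology forces fast mixing

Put $\kappa=\max(m(f),1)$. Fix a vertex $o$ of $\Gamma$, and let $W_t$ be the set of endpoints of walks of length $t$ from $o$.

**Lemma 2.** *For $t\ge n$ we have $|W_t|\ge\kappa$. In particular $\kappa\le n$.*

*Proof.* The set $V$ is a forest and $f(V)\subset V$. So $H_1(S)$ embeds in $H_1(S,V)$, compatibly with $f_*$. The kernel and cokernel of an endomorphism have equal dimension, so

$$Q=H_1(S,V)/\operatorname{im}(f_*-1)$$

has dimension at least $m(f)$.

Let $e_i\in Q$ be the class of a horizontal segment across $R_i$, with either orientation. These classes span $Q$. Indeed, $H\cup V$ is the 1-skeleton of a cell decomposition of $S$, so $H_1(S,V)$ is spanned by the segments in $H$ from a singularity to a T-junction. Seen from a side on which the junction has a corner, such a segment is a concatenation of horizontal sides of rectangles.

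In $Q$, a segment across $R_i$ has the same class as its image under $f$. That image is a concatenation of segments across rectangles $R_j$ with $i\to j$. Hence

$$e_i\in\operatorname{span}\{e_j:i\to j\}.$$

The spaces $\operatorname{span}\{e_i:i\in W_t\}$ therefore increase with $t$. Every vertex lies in some $W_t$ with $t<n$, so these spaces equal $Q$ for $t\ge n$. Thus $|W_t|\ge m(f)$. Also $W_t\neq\emptyset$. ∎

The next lemma is a weak form of a theorem of Erdős and Graham [EG]. We include a proof, which is the diameter bound for Eulerian digraphs (cf. [So]).

**Lemma 3.** *Let $A$ be a finite set of at least $\kappa$ positive integers, with greatest common divisor $1$ and largest element $b$. Every integer $\ge3b^2/\kappa$ is a sum of elements of $A$, with repetition allowed.*

*Proof.* On $\mathbb Z/b$ draw the edges $x\to x+y$ for $y\in A$. Every vertex is reachable from $0$, and has $|A|$ distinct out-neighbours and $|A|$ distinct in-neighbours. Let $X_j$ be the set of vertices at directed distance $j$ from $0$, and let $D$ be the largest such distance.

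For $1\le j\le D$, at most $|X_{j-1}||X_j|$ edges leave $X_0\cup\dots\cup X_{j-1}$. At least $|X_j|(\kappa-|X_j|-|X_{j+1}|)$ edges enter this set from $X_j$. As many edges enter as leave, so

$$\kappa\le|X_{j-1}|+|X_j|+|X_{j+1}|.$$

Summing over $j$ gives $D\kappa\le3b$. So every residue class contains a possibly empty sum of elements of $A$ of size at most $Db\le3b^2/\kappa$. Now add copies of $b$. ∎

**Proof of the lower bound.** Let $A$ be the set of lengths in $[1,3n]$ of closed walks at $o$.

By Lemma 2 and the pigeonhole principle, some vertex lies in at least $\kappa$ of the $n$ sets $W_n,\dots,W_{2n-1}$. Appending one fixed shortest walk from that vertex to $o$ shows that $|A|\ge\kappa$.

Any simple cycle of $\Gamma$ can be spliced into a closed walk at $o$ of length at most $2n$. Its length is therefore a difference of two elements of $A\cup\{0\}$. So $\gcd A$ divides the length of every closed walk, and mixing gives $\gcd A=1$.

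By Lemma 3 there are closed walks at $o$ of every length $\ge27n^2/\kappa$. Hence there are walks from $o$ to every vertex of every length $\ge27n^2/\kappa+n-1$. Since $o$ was arbitrary and $\kappa\le n$, Lemma 1 applies with $E=\lfloor28n^2/\kappa\rfloor$. It gives

$$\ell(f)\ge\frac{\kappa}{56n^2}\ge\frac{m(f)+1}{112\cdot18^2\,g^2}.\qquad∎$$

## 3. The upper bound

We first record a form of the Kobayashi–Luo limiting argument (see [MM]).

**Lemma 4.** *Let $Y\subset S$ be a subsurface of genus at least $2$ with two boundary circles, and let $\alpha,\beta$ be curves in $Y$. There is a homeomorphism $\psi$, supported in $Y$ and trivial on $H_1(S)$, such that*

$$\iota(\delta,\alpha)+\iota(\delta,\psi\beta)\ge3\quad\text{for every arc or curve }\delta\text{ in }Y.$$

*Proof.* Let $\phi$ be any pseudo-Anosov map of $Y$. Let $K\subset\mathcal{PMF}(Y)$ be the closure of the set of curves $\delta$ with $\iota(\delta,\alpha)\le4$ or $\iota(\delta,\beta)\le4$. Each point of $K$ is a curve or has zero intersection with $\alpha$ or $\beta$. So $K$ contains neither fixed point of $\phi$, and $K\cap\phi^jK=\emptyset$ for large $j$ by (F3).

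For such $j$, no curve meets each of $\alpha$ and $\phi^j\beta$ at most four times. An arc $\delta$ meeting each at most twice would give such a curve in the boundary of a regular neighbourhood of $\delta\cup\partial Y$. Thus $\psi=\phi^j$ satisfies the inequality.

It remains to choose $\phi$ trivial on $H_1(S)$. Let $c$ bound a one-holed torus in $Y$. The argument just given, with $\alpha=\beta=c$, yields a second such curve $c'$ that fills $Y$ together with $c$. Take $\phi=T_cT_{c'}^{-1}$. ∎

**Proposition 5.** *Let $u,v\ge2$ be coprime, let $a\ge1$, and let $g=1+au+v$.*

1. *There is a pseudo-Anosov $f$ on $S_g$ with $\ell(f)\le6/(uv)$ and $m(f)\ge2a$.*
2. *If $a=1$, there is a pseudo-Anosov $f$ on $S_g$ with $\ell(f)\le6/(uv)$ and $m(f^d)=2d+2$ for every positive divisor $d$ of $g-1$.*

*Proof.* **The construction.** Put $N=u+v$. For $i\in\mathbb Z/N$ take a *bead* $B_i$: an oriented surface with a left and a right boundary circle. The beads $B_0,\dots,B_{u-1}$ are copies of one surface of genus $a$. The other $v$ beads are copies of one surface of genus $1$.

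Glue the right circle of $B_i$ to the left circle of $B_{i+u}$, and call the resulting curve the *neck* $\gamma_i$. Since $\gcd(u,N)=1$, the beads form a single necklace, which is a closed surface $S$ of genus $g$.

The subsurfaces

$$Y=B_0\cup B_u,\qquad Y'=B_{-1}\cup B_{u-1}$$

both have genus $a+1$ and two boundary circles. The shift $B_i\to B_{i+1}$, for $i\ne-1,u-1$, maps the complement of $Y'$ onto the complement of $Y$. Extend it by any orientation-preserving homeomorphism $Y'\to Y$ with matching boundary values. This gives a homeomorphism $\rho$ of $S$.

Take $\psi$ from Lemma 4 with $\alpha=\gamma_0$ and $\beta=\rho\gamma_{-1}$, and set $f=\psi\rho$. Then $f_*=\rho_*$, $f(Y')=Y$, and $f$ is the shift outside $Y'$. In particular $f^i\gamma_0=\gamma_i$ for $0\le i<N$. The curve $\gamma^*=f^N\gamma_0=\psi\beta$ lies in $Y$, and

$$\iota(\delta,\gamma_0)+\iota(\delta,\gamma^*)\ge3\quad\text{for every arc or curve }\delta\text{ in }Y.\tag{2}$$

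**The class of $f$ is pseudo-Anosov.** Otherwise some curve has a finite orbit $\Delta$. All the necks, and $\gamma^*$, then have the same total intersection number $w$ with $\Delta$. Realize all these curves as hyperbolic geodesics. The curves of $\Delta$ cross $\partial Y$ a total of $2w$ times, so they contain $w$ essential arcs of $Y$. By (2), $3w\le2w$. Hence $w=0$.

Each curve of $\Delta$ is therefore a neck or a curve in a bead. A power of $f$ carries it to $\gamma_0$ or to a curve in $B_0$ or $B_u$. So $\Delta$ contains a curve of $Y$. Since $w=0$, this contradicts (2).

**Translation length.** A point of $Y$ whose orbit avoids the necks next returns to $Y$ after $u$ steps if it lies in $B_0$, and after $v$ steps if it lies in $B_u$. Such points are dense in $Y$. So if $t>0$ and $f^t(\operatorname{int}Y)$ meets $\operatorname{int}Y$, then $t=xu+yv$ for some integers $x,y\ge0$.

By Sylvester's classical observation, $t=uv-u-v$ is not of this form. Indeed, $uv=(x+1)u+(y+1)v$ would force $v\mid x+1$ and $u\mid y+1$, making the right side at least $2uv$. For this $t$, the curves $\gamma_0$ and $f^t\gamma_0$ are thus disjoint. Since $1/u+1/v\le5/6$,

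$$\ell(f)\le\frac1{uv-u-v}\le\frac6{uv}.$$

**Homology.** It remains to choose the extension $Y'\to Y$ in the definition of $\rho$.

For part 1, take a subsurface $Z\subset\operatorname{int}B_0$ of genus $a$ with one boundary circle, and let $Z'$ be its copy in $B_{u-1}$. Both $Y'\setminus Z'$ and $Y\setminus Z$ are three-holed tori. So we may choose the extension to identify $Z'$ with $Z$, making $\rho^u$ the identity on $Z$. The classes

$$x+\rho_*x+\dots+\rho_*^{u-1}x,\qquad x\in H_1(Z),$$

are then fixed. They form a space of dimension $2a$, because disjoint subsurfaces with one boundary circle have independent homology.

For part 2, all beads are alike, so we let $\rho$ be the shift on every bead. It generates a free action of $\mathbb Z/N$, where $N=g-1$. For $d\mid N$, the quotient $S/\langle\rho^d\rangle$ has genus $d+1$. By transfer, its first homology is isomorphic to the fixed space of $\rho_*^d$. ∎

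**Proof of the upper bound.** Applying (F3) to two filling separating curves gives a pseudo-Anosov map with $m=2g$ in every genus. So $L(k,g)$ is finite, and by enlarging $C'$ we may assume $G:=g-1\ge8$. Put $a=k+1$. We show that

$$L(k,g)\le128\,a/G^2.$$

Write $G=u+v$, with $v-u=1$ if $G$ is odd, $v-u=2$ if $G\equiv0\pmod4$, and $v-u=4$ if $G\equiv2\pmod4$. Then $u,v\ge2$ are coprime and $uv\ge G^2/4-4\ge3G^2/16$. Taking powers of the map in Proposition 5(2) gives

$$L(k,g)\le32\,d/G^2\quad\text{whenever }d\mid G\text{ and }2d+2\ge k.\tag{3}$$

If $G<4a$, use (3) with $d=G$. Otherwise Bertrand's postulate gives a prime $p$ with $G/(4a)<p\le G/(2a)$.

* If $p\mid G$, use (3) with $d=G/p$, which lies in $[2a,4a)$.
* If $p\nmid G$, apply Proposition 5(1) with $u=p$ and $v=G-ap\ge G/2$. These are coprime and $uv\ge G^2/(8a)$, so $L(k,g)\le48\,a/G^2$.

This proves the Theorem, and with it (1). ∎
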